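# Bunching and anti-bunching of any number of localised particles, without isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the disorder-averaged probability that $n$ non-interacting particles cross a long disordered waveguide, for every input state, exchange symmetry and detection pattern. The result is sharp up to a factor that is polynomial in $n$ and independent of the length. It requires neither isotropy nor weak disorder. Each exchange symmetry has a decay rate and a universal power-law prefactor, both fixed by its Young diagram. The two-particle bunching factor 2 becomes the permanent of the Gram matrix of the particles' internal states. When $n$ grows in proportion to the length, the bosonic enhancement saturates through first-order transitions.

---

In a sample much longer than the localisation length $\xi$ [1], the mean transmission is carried by rare configurations with an almost open channel. Pendry, MacKinnon and Roberts argued that all moments of the conductance then decay at the same rate [2]. For weakly disordered thick wires, the first two moments behave as $L^{-3/2}e^{-L/2\xi}$ [3]. Several particles probe these configurations in a way that depends on their statistics, since bosons can share a channel and identical fermions cannot.

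Pairs of particles have been studied in diffusive [4] and localised [5,6] media. The closest work to ours is that of Schlawin, Cherroret and Buchleitner [7]. Assuming isotropy and the DMPK equation, they found that the normalised pair correlation grows as $e^{L/2\xi}$ for bosons and decays as $e^{-3L/2\xi}$ for fermions. They also found that bosons exceed distinguishable particles by a factor tending to 2, and they left many-particle states as an open problem. For larger particle numbers, averages are known in chaotic cavities [8,9], which do not localise. Bunching of partially distinguishable particles in a fixed interferometer is also well understood [10].

This Letter solves the many-particle problem in the localised regime, uniformly in the particle number. The solution covers non-isotropic wires with strong disorder, including the Anderson model on a three-dimensional bar. It confirms the exponential rates of [7], corrects their power-law prefactors, and shows which of the conclusions are universal. The method extends the one behind Bougerol's local limit theorem on semisimple groups [11] to a situation where some channels stay open while the others close exponentially.

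## Model

The waveguide has $N$ modes and consists of $L$ independent, identically distributed slices. Its transfer matrix $M_L=g_L\cdots g_1$ belongs to
$$G=\{g:\ g^\dagger Jg=J\},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The $2N\times2N$ matrices are real with time-reversal symmetry ($\beta=1$) and complex without it ($\beta=2$). Let $K$ be the subgroup of unitary elements.

The singular values of $M_L$ are $e^{\pm x_a}$, with $0\le x_1\le\dots\le x_N$. The transmission matrix $t$ gives eigenvalues $T_a=\cosh^{-2}x_a$ of $t^\dagger t$. Multiplying $M_L$ on both sides by independent uniform elements of $K$ replaces $t$ by $utv$, with $u,v$ independent and uniform on $U(N)$ [12].

We make two assumptions.

* **(A1)** All moments of $\|g_1\|$ are finite.
* **(A2)** For some $m$, the matrix $M_m$ has a density with respect to Haar measure, bounded below by a positive constant near the identity.

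Since $G$ is connected, replacing $m$ by a multiple makes the density bounded below on any prescribed compact set. DMPK wires satisfy both assumptions. We verify them for the Anderson model below.

The particles may carry internal states on which the medium does not act. Tracing these out leaves a density matrix $\varrho$ on $(\mathbb C^N)^{\otimes n}$ that commutes with permutations of the particles. A detection event in transmission is an operator $0\le\Pi\le1$ with the same symmetry. Its probability is
$$P=\operatorname{tr}\big[\Pi\,t^{\otimes n}\varrho\,t^{\dagger\otimes n}\big].$$
For $\Pi=1$, this is the probability that all particles are transmitted. If $\Pi$ projects on the orderings of $n$ distinct output modes $j_1,\dots,j_n$, it is the coincidence rate, and we define
$$C=\overline P\Big/\prod_{i=1}^n\overline{\langle \hat n_{j_i}\rangle}.$$
The overbar denotes the disorder average.

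By Schur–Weyl duality, $(\mathbb C^N)^{\otimes n}$ splits into sectors labelled by Young diagrams $\lambda_1\ge\dots\ge\lambda_N\ge0$ with $n$ boxes. Sector $\lambda$ is the product of an irreducible representation of $U(N)$, of dimension $d_\lambda\le(n+1)^{N^2}$, and one of the permutation group, of dimension $f_\lambda$. With $Q_\lambda$ the projector on this sector, set
$$p_\lambda=\operatorname{tr}\varrho Q_\lambda,\qquad \pi_\lambda=\frac{\operatorname{tr}\Pi Q_\lambda}{\operatorname{tr}Q_\lambda},\qquad T^\lambda=\prod_aT_a^{\lambda_a}.$$
The operators $\varrho$, $\Pi$ and $t^{\otimes n}$ act only on the first factor of each sector. In sector $\lambda$ we have $\|\Pi\|\le d_\lambda\pi_\lambda$ and $\|t^{\otimes n}\|^2=T^\lambda$. Hence, in every sample,
$$P\le\sum_\lambda d_\lambda\,p_\lambda\pi_\lambda\,T^\lambda. \tag{1}$$
If $t$ is replaced by $utv$, Schur's lemma gives
$$\int du\,dv\,P=\sum_\lambda p_\lambda\pi_\lambda\frac{s_\lambda(T)}{d_\lambda}\ \ge\ \sum_\lambda p_\lambda\pi_\lambda\frac{T^\lambda}{d_\lambda}, \tag{2}$$
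where $s_\lambda$ is the Schur polynomial. Averages of this kind are familiar from [8,9]. For $n=2$ and $N\gg1$, eq. (2) reproduces the correlation formula of [7]. We use it only as an intermediate step, since our wires need not be isotropic.

## Bosons and fermions

Define
$$\rho_a=1+\beta(a-1),\qquad \nu_a(\lambda)=\max(\rho_a-2\lambda_a,\,0).$$
The numbers $\rho_a-2\lambda_a$ increase strictly with $a$. The entries of $\nu(\lambda)$ that vanish are therefore the first $k=k(\lambda)\ge1$. Put
$$\kappa(\lambda)=\begin{cases}k^2+k/2&\text{if }2\lambda_k>\rho_k,\\ k^2-k/2&\text{if }2\lambda_k=\rho_k.\end{cases}$$
The second case occurs only for $\beta=1$.

**Theorem.** *Under (A1) and (A2) there is an analytic, strictly convex function $F$ on $\mathbb R^N$, invariant under permutations and sign changes and with $F(\rho)=0$, such that the following holds. Let*
$$\gamma(\lambda)=-F\big(\nu(\lambda)\big),\qquad W_L(\lambda)=L^{-\kappa(\lambda)}e^{-\gamma(\lambda)L}.$$
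*There are constants $q$ and $L_0$, depending only on the law of a slice, such that for all $L\ge L_0$ and all $n$, $\varrho$ and $\Pi$,*
$$(2n)^{-q}\sum_\lambda p_\lambda\pi_\lambda W_L(\lambda)\ \le\ \overline P\ \le\ (2n)^{q}\sum_\lambda p_\lambda\pi_\lambda W_L(\lambda). \tag{3}$$

The function $F$ is the generalised Lyapunov exponent defined in Lemma 1. Being even and strictly convex, it increases strictly with each $\nu_a\ge0$. A box added to row $a$ therefore raises the decay rate if $2\lambda_a<\rho_a$, and leaves it unchanged otherwise. Only finitely many rates occur, however many particles there are. We write
$$\gamma_k=-F(0,\dots,0,\rho_{k+1},\dots,\rho_N),\qquad 0<\gamma_1<\dots<\gamma_N,$$
for the rate of a diagram with $k$ long rows.

Below, $\asymp$ means that a ratio stays between positive constants for large $L$, and $\lesssim$ is the corresponding upper bound. A single particle gives $\overline{\langle\hat n_j\rangle}\asymp L^{-3/2}e^{-\gamma_1L}$. Identical bosons have $\lambda=(n)$ and identical fermions have $\lambda=(1^n)$. For fixed $2\le n\le N$, eq. (3) yields
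$$C^{\rm bos}\asymp L^{3(n-1)/2}e^{(n-1)\gamma_1L},\qquad C^{\rm ferm}\asymp L^{3n/2-\kappa}e^{[n\gamma_1-\gamma(1^n)]L}, \tag{4}$$
with $\kappa=3$ for $\beta=1$ and $\kappa=3/2$ for $\beta=2$.

The DMPK generator is a multiple of the radial Laplacian on $G/K$ [12,13], whose eigenfunctions are the functions $\varphi_\nu$ below. Therefore
$$F(\nu)=\frac{|\nu|^2-|\rho|^2}{2\xi},\qquad \xi=(\beta N+2-\beta)\ell,$$
with $\ell$ the mean free path. All rates are then explicit. In particular,
$$\gamma_k=\frac1{2\xi}\sum_{a\le k}\rho_a^2,\qquad \gamma(1^n)=\frac{1/2+\beta n(n-1)}{\xi}. \tag{5}$$
For two particles and $\beta=1$ we obtain
$$C^{\rm bos}\asymp L^{3/2}e^{L/2\xi},\qquad C^{\rm ferm}\asymp e^{-3L/2\xi}.$$
The exponentials agree with [7]. The prefactor $L^{1/2}$ given there for both kinds of particles does not hold as $L\to\infty$.

The decay of $C^{\rm ferm}$ is itself not universal. Let each slice be a DMPK segment of length $\ell_1$ or $\ell_2$, with equal probabilities. Then $e^{F}$ is the mean of its values for the two segments. As $\ell_1\to0$ and $\ell_2\to\infty$, both $\gamma_1$ and $\gamma(1,1)$ tend to $\ln2$. For such wires the two-fermion correlation (4) *grows* exponentially. What holds in every wire with $N\ge2$ is $\gamma(1,1)>\gamma_1$, so that fermions are always suppressed relative to bosons.

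## Analytical results

We now prove the theorem. The letter $c$ denotes positive constants that may change from line to line.

**Spherical functions.** The standard facts used here are in [14]. Let $b=(\mathcal E_1\subset\dots\subset\mathcal E_N)$ be a flag of subspaces on which the form $J$ vanishes, and let $db$ be the $K$-invariant probability measure on such flags. Define $h(g,b)\in\mathbb R^N$ by requiring that $g:\mathcal E_j\to g\mathcal E_j$ has determinant of modulus $\exp(h_N+\dots+h_{N-j+1})$. Then
$$h(g'g,b)=h(g',gb)+h(g,b),\qquad |h(g,b)|\le|x(g)|.$$
The spherical function
$$\varphi_\nu(g)=\int e^{(\nu-\rho)\cdot h(g,b)}\,db$$
depends on $g$ only through $x$. It is invariant under permutations and sign changes of $\nu\in\mathbb C^N$.

The positive roots $\alpha$ are $e_{a'}\pm e_a$ with $a<a'$, and $2e_a$. For fixed $0\le\nu_1\le\dots\le\nu_N$, the following estimate holds uniformly in $g$ [15]:
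$$\varphi_\nu(g)\asymp e^{(\nu-\rho)\cdot x}\prod_{\alpha:\ \alpha\cdot\nu=0}(1+\alpha\cdot x). \tag{6}$$

**Lemma 1.** *The limit $F(\nu)=\lim L^{-1}\ln\overline{\varphi_\nu(M_L)}$ exists for real $\nu$ and has the properties stated in the theorem. For all $\theta\in\mathbb R^N$,*
$$\big|\overline{\varphi_{\nu+i\theta}(M_L)}\big|\lesssim e^{LF(\nu)-cL\min(|\theta|^2,1)}. \tag{7}$$
*For complex $\zeta$ near $\nu$,*
$$\overline{\varphi_\zeta(M_L)}=\mathcal A(\zeta)e^{LF(\zeta)}+O\big(e^{L(F(\nu)-c)}\big), \tag{8}$$
*with $\mathcal A$ and $F$ analytic and $\mathcal A(\nu)>0$.*

*Proof.* On continuous functions of the flag, define
$$\mathcal L_\nu f(b)=\overline{e^{(\nu-\rho)\cdot h(g_1,b)}f(g_1b)}.$$
This operator is entire in $\nu$ by (A1), and $\overline{\varphi_\nu(M_L)}=\int\mathcal L_\nu^L1\,db$.

In Iwasawa coordinates, Haar measure is $e^{2\rho\cdot h}$ times the product of the Haar measures of the compact, diagonal and unipotent factors. If the density of $M_m$ were continuous and compactly supported, $\mathcal L_\nu^m$ would thus have a continuous kernel. By (A1) and (A2) it is a norm limit of such operators, so it is compact. The same coordinates show that the joint law of $b'=M_mb$ and $h(M_m,b)$ dominates $c\,db'\,dh$ on $|h|\le1$, uniformly in $b$.

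For real $\nu$, the Krein–Rutman theorem now gives a simple dominant eigenvalue $e^{F(\nu)}$ with an eigenfunction $\Phi>0$. Analytic perturbation theory gives (8).

If $|f|\le\Phi$, splitting off the part $c\,db'\,dh$ of the kernel gives
$$|\mathcal L^m_{\nu+i\theta}f|\le e^{mF(\nu)}\Phi-c\left(\int_{|h|\le1}dh-\Big|\int_{|h|\le1}e^{i\theta\cdot h}dh\Big|\right).$$
The right-hand side is at most $e^{mF(\nu)}[1-c\min(|\theta|^2,1)]\Phi$. Iteration proves (7).

Comparing (7) and (8) for small $\theta$ gives $\operatorname{Re}F(\nu+i\theta)\le F(\nu)-c|\theta|^2$, so the Hessian of $F$ is positive definite. The symmetries of $F$ follow from those of $\varphi_\nu$, and $F(\rho)=0$ because $\varphi_\rho=1$. ∎

**Separating the first $k$ channels.** Fix $k$ and $0<\nu_{k+1}<\dots<\nu_N$. A double prime denotes the first $k$ components of a vector, and a single prime denotes the others.

Let $\mathcal E=\mathcal E_{N-k}$, and let $\mathcal E^\perp$ be its complement with respect to $J$. The map $\mathcal E^\perp/\mathcal E\to g\mathcal E^\perp/g\mathcal E$ induced by $g$ is a transfer matrix $\tilde g$ with $k$ channels. Call its exponents $0\le y_1\le\dots\le y_k$. Let $G_k$ be the group for $k$ channels and $\varphi^{(k)}$ its spherical functions. Integrating first over flags with $\mathcal E_1,\dots,\mathcal E_{N-k}$ fixed gives
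$$\varphi_{(\zeta,\nu')}(g)=\int e^{(\nu'-\rho')\cdot h'}\varphi^{(k)}_\zeta(y)\,db. \tag{9}$$
By (6), $\Xi=\varphi_0^{(k)}$ satisfies $\Xi(y)\asymp e^{-\rho''\cdot y}D(y)$, where $D(y)=\prod_\alpha(1+\alpha\cdot y)$ runs over the $k^2$ positive roots of $G_k$.

For a positive function $\psi$, define the following averages at $g=M_L$:
$$Z[\psi]=\overline{e^{(\nu'-\rho')\cdot x'}\psi(x'')},\qquad Y[\psi]=\overline{\int e^{(\nu'-\rho')\cdot h'}\psi(y)\,db}.$$
We need $Z$, whereas (9) gives access to $Y$. Write $\psi_\eta(y)=e^{-(\rho''+\eta)\cdot y}$.

**Lemma 2.** *If $\ln\psi$ is Lipschitz, then $Z[\psi]\lesssim Y[\psi]$. Moreover, there is $\eta_0>0$ such that $Z[\psi_\eta]\asymp Y[\psi_\eta]$ uniformly for $\eta\in[0,\eta_0]^k$.*

*Proof.* For $k=N$ the two averages coincide. Otherwise let $\Delta=\sum_{a>k}(x_a-h_a)\ge0$. We first show that
$$|y_a-x_a|\le3\Delta+O(1)\qquad(a\le k). \tag{10}$$

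After multiplying $g$ on both sides by elements of $K$, we may write $g=g_0z$. Here $g_0=\operatorname{diag}(A,\tilde g,A^{\dagger-1})$, the block $A$ acts on $\mathcal E$, and $z\in G$ is block upper triangular with identity diagonal blocks.

By Cramer's rule, each entry in the first block row of $z$ is a minor of $g$ of order $N-k$, divided by $\det A$. Its modulus is therefore at most $e^\Delta$. The remaining off-diagonal block is fixed by $z^\dagger Jz=J$ and obeys the same estimate up to a constant. Hence $\|z^{\pm1}\|\lesssim e^\Delta$, and the exponents of $g$ and $g_0$ differ by at most $\Delta+O(1)$.

Each singular value of $A$ is at most the corresponding one of $g$, and their product is $\exp(\sum_{a>k}x_a-\Delta)$. All of them are thus at least $e^{x_{k+1}-\Delta}$. Considering minors of order $N-k+1$ gives $|\det A|\,e^{y_k}\le\exp\sum_{a\ge k}x_a$, that is, $y_k\le x_k+\Delta$. Every exponent of $g_0$ coming from $A$ is consequently at least $y_k-2\Delta$. The $k$ smallest exponents of $g_0$ then lie within $2\Delta$ of $y_1,\dots,y_k$, which proves (10).

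Now take $g$ diagonal, as we may. On a fixed neighbourhood of its most expanded flag, the leading Plücker coordinates of all the $\mathcal E_j$ exceed $1/2$ in modulus. There $h'=x'+O(1)$, and (10) gives $y=x''+O(1)$. Restricting the flag integral to this neighbourhood proves $Z\lesssim Y$.

For the converse, set $\epsilon=\nu_{k+1}/2$ and $\eta_0=\epsilon/(6k)$. By (10),
$$\frac{\psi_\eta(y)}{\Xi(y)}\lesssim e^{\epsilon\Delta}\,\frac{\psi_\eta(x'')}{\Xi(x'')}.$$
Equations (9) and (6) give
$$\int e^{(\nu'-\rho')\cdot h'+\epsilon\Delta}\,\Xi(y)\,db=e^{\epsilon\sum_{a>k}x_a}\,\varphi_{(0,\nu'-\epsilon)}(g)\asymp e^{(\nu'-\rho')\cdot x'}\,\Xi(x''),$$
where $\epsilon$ is subtracted from each component of $\nu'$. The last step holds because the roots orthogonal to $(0,\nu'-\epsilon)$ are exactly those of $G_k$. Combining the two displays proves $Y\lesssim Z$. ∎

**Fourier inversion.** Write $Y[\psi]=\int\psi\,d\mu_L$, with $\mu_L$ a finite measure on $G_k$ that is invariant on both sides under the unitary subgroup. By (9), its spherical transform is
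$$\hat\mu_L(\theta)=\overline{\varphi_{(i\theta,\nu')}(M_L)}.$$
Convolve $\mu_L$ with a fixed nonzero function $f\ge0$ that is smooth, compactly supported and has the same invariance. This shifts $y$ by a bounded amount, so it changes $Y[\psi_\eta]$ by a bounded factor.

By the spherical inversion formula [14], the convolution has density
$$w_L(y)=\int\hat f(\theta)\,\hat\mu_L(\theta)\,\varphi^{(k)}_{i\theta}(y)\,d\omega(\theta).$$
The transform $\hat f$ decreases rapidly, and $\hat f(0)>0$. The density of the Plancherel measure $\omega$ grows polynomially. Near the origin it equals $\prod_\alpha(\alpha\cdot\theta)^2$, of degree $2k^2$, times a positive continuous function.

Set $\Lambda_L=L^{-k^2-k/2}e^{LF(0,\nu')}$. The first $k$ derivatives $\partial_aF$ vanish at $(0,\nu')$, because $F$ is even in each variable. Rescaling $\theta$ by $L^{-1/2}$ and using (7) and (8), we find that $w_L(0)/\Lambda_L$ tends to a positive constant.

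The integral defining $\varphi^{(k)}$ shows that
$$|\varphi^{(k)}_{i\theta}|\le\Xi,\qquad |\varphi^{(k)}_{i\theta}(y)-\Xi(y)|\le|\theta||y|\,\Xi(y).$$
With (7), these bounds give $w_L\lesssim\Lambda_L\Xi$ everywhere, and
$$w_L(y)=\Xi(y)\big[w_L(0)+O(\Lambda_L|y|L^{-1/2})\big].$$
Thus $w_L\asymp\Lambda_L\Xi$ for $|y|\le c\sqrt L$.

The radial part of Haar measure is $\lesssim e^{2\rho''\cdot y}dy$, and is of that order where all $\alpha\cdot y\ge1$. Lemma 2 therefore gives, uniformly for $\eta\in[0,\eta_0]^k$,
$$\Lambda_L\!\!\int\limits_{\substack{\alpha\cdot y\ge1\ \forall\alpha\\|y|\le c\sqrt L}}\!\!e^{-\eta\cdot y}D(y)\,dy\ \lesssim\ Z[\psi_\eta]\ \lesssim\ \Lambda_L\!\!\int\limits_{0\le y_1\le\dots\le y_k}\!\!e^{-\eta\cdot y}D(y)\,dy. \tag{11}$$

**Lemma 3.** *For fixed $\lambda$, $\overline{T^\lambda}\asymp W_L(\lambda)$. For some $R$, this remains true when the average is restricted to the event that $x_a\le R$ for all $a$ with $2\lambda_a>\rho_a$.*

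*Proof.* Take $k=k(\lambda)$, $\nu'=\nu(\lambda)'$ and $\eta_a=2\lambda_a-\rho_a$ for $a\le k$. Since $T_a\asymp e^{-2x_a}$, we have $\overline{T^\lambda}\asymp Z[\psi_\eta]$. All the $\eta_a$ are positive, except that $\eta_k$ may vanish.

For small fixed $\delta>0$, define
$$\eta^\delta=\begin{cases}(\delta,\dots,\delta)&\text{if }\eta_k>0,\\(\delta,\dots,\delta,L^{-1/2})&\text{if }\eta_k=0.\end{cases}$$
In the first case both integrals in (11) are of order one. In the second case they are of order $L^k$, because $D$ has degree $2k-1$ in $y_k$. In either case
$$Z[\psi_{\eta^\delta}]\asymp W_L(\lambda).$$

Let $\sigma$ be the sum of the $x_a$ with $a\le k$ and $\eta_a>0$. The event $\sigma>R$ contributes at most $e^{-\delta R/2}Z[\psi_{\eta^{\delta/2}}]$ to $Z[\psi_{\eta^\delta}]$. This is less than half of the total if $R$ is a large constant. On $\sigma\le R$ we have $\psi_\eta\ge c\,\psi_{\eta^\delta}$. This proves the lower bound, together with its restricted version.

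If $\eta_k>0$, the upper bound follows from $\psi_\eta\le\psi_{\eta^\delta}$.

If $\eta_k=0$, then $\beta=1$ and $2\lambda_a\ge k$ for all $a\le k$. We use the spectral decomposition of the Berezin kernel [16]. For large $s$,
$$\prod_{a\le k}\cosh^{-2s}y_a=\int\varphi^{(k)}_{i\theta}(y)\,d\omega_s(\theta),$$
where $\omega_s$ is the probability measure proportional to $\prod_a|\Gamma(s-k/2+i\theta_a/2)|^2\,d\omega$. The identity extends to $s>k/2$ by analyticity. It extends to $s=k/2$ by dominated convergence, since the density of $\omega$ vanishes quadratically on each hyperplane $\theta_a=0$.

Near the origin, the density of $\omega_{k/2}$ is $\lesssim|\theta|^{2k^2-2k}$. Lemma 2 and eq. (7) then give
$$Z[\psi_\eta]\lesssim Y\Big[\prod_a\cosh^{-k}y_a\Big]=\int\hat\mu_L\,d\omega_{k/2}\lesssim L^{-k^2+k/2}e^{LF(0,\nu')}.\qquad∎$$

**Uniformity in the particle number.** Truncate $\lambda$ to $\lambda_a^\circ=\min(\lambda_a,N)$. Since $2N>\rho_N$, we have $W_L(\lambda^\circ)=W_L(\lambda)$, and there are only finitely many truncated diagrams. The upper bound in (3) follows from (1), the inequality $T^\lambda\le T^{\lambda^\circ}$, and Lemma 3.

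For the lower bound, let $\Omega_n=\{g:\|g\|\le e^{1/n}\}$. This set is invariant under $K$ on both sides and has Haar measure $(2n)^{O(1)}$. Multiplication by one of its elements shifts each $x_a$ by at most $1/n$. It therefore changes $T^\lambda$ by a factor of at most $e^2$.

Suppose that $\lambda$ has $j$ rows longer than $N$, and let $M=M_{L-3m}$ satisfy $x_1,\dots,x_j\le R$. The polar decomposition provides $g_*$, in a fixed compact set, such that $g_*M$ has its first $j$ exponents equal to zero and the others unchanged. Then $T^\lambda(g_*M)\ge T^{\lambda^\circ}(M)$.

With $m$ chosen large enough in (A2), the product of the next $m$ slices falls in $\Omega_ng_*$ with probability at least $(2n)^{-O(1)}$. The restricted version of Lemma 3 now gives
$$\overline{T^\lambda(M_{L-2m})}\ge(2n)^{-O(1)}W_L(\lambda).$$

Finally, add $m$ slices at each end. The law of each end block dominates $(2n)^{-O(1)}$ times the uniform law on $\Omega_n$. Under that uniform law the wire is isotropic, so (2) applies. This gives the lower bound in (3) and completes the proof. ∎

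## The Anderson model

For a tight-binding bar at energy $E$, a slice has transfer matrix
$$g(V)=\begin{pmatrix}B-V&-1\\1&0\end{pmatrix}=U(B-V)J,\qquad U(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix}.$$
Here $B=E-H_\perp$, and $H_\perp$ is the real hopping matrix of a connected cross-section. The diagonal matrix $V$ contains independent on-site potentials with a common density and finite moments, so (A1) holds. We attach identical ideal leads in which all $N$ modes propagate, for instance $N$ uncoupled chains. Passing to the lead basis conjugates all slices by a fixed element of $G$.

We claim that (A2) holds in either of two cases.

1. The density is bounded below on an open interval, and $B-V$ has its spectrum in $(-2,2)$ for some $V$ with entries in that interval. This includes two-dimensional strips with box disorder of any width $W$, at $|E|<W/2$.
2. The density is bounded below on every bounded interval. This includes Gaussian disorder of any strength, on any bar.

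We first show that $M_m$ has a density for some $m$, by the kind of argument used in [17]. Let $X_m$ be the Zariski closure in $Sp(2N,\mathbb C)$ of the products of $m$ slices. These varieties are irreducible and their dimensions do not decrease. For some $m$, therefore, $X_{m+1}=gX_m=X_mg$ for every slice $g$.

The group $\mathcal H=\{g':g'X_m=X_m\}$ is then normalised by the slices and contains their quotients $g(V)^{-1}g(V')$ and $g(V)g(V')^{-1}$. It thus contains a copy of $SL_2$ for each site, and in particular $J$. Hence $U(B)$ normalises $\mathcal H$.

Let $e_{ij}$ be the matrix units. Conjugate $\operatorname{diag}(e_{ii},-e_{ii})$ by $U(B)$ and take the commutator with $\operatorname{diag}(e_{jj},-e_{jj})$, where $j\ne i$. The result is, up to sign, the generator with upper right block $B_{ij}(e_{ij}+e_{ji})$. Because the cross-section is connected, these elements and the copies of $SL_2$ generate the whole group. So $X_m=Sp(2N,\mathbb C)$.

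The polynomial map from potentials to $M_m$ is consequently a submersion almost everywhere. It follows that $M_m$ has a density, bounded below on some open set $\mathcal O$. To obtain (A2), it suffices to find a product of admissible slices whose inverse lies in $\mathcal O$.

In case 1, the slices near the given one are similar to unitary matrices, so their inverses are limits of positive powers. The closed semigroup they generate is a group with nonempty interior. It equals $G$, and the required product exists.

In case 2 we use a theorem of San Martin and Tonelli [18]. A proper subsemigroup with nonempty interior of a connected noncompact simple Lie group with finite centre preserves a nonempty subset of an open Bruhat cell in some nontrivial flag manifold.

If the semigroup of all products of slices were proper, there would thus be $2N\times j$ matrices $X,X'$ of rank $j\ge1$ with $\det(X'^{\,T}JMX)\ne0$ for every product $M$. Changing one potential changes $M$ by a matrix of rank at most one, so this determinant is affine in each potential. An affine function with no real zero is constant. The determinant would then be constant on $X_m$, which is the whole group, and this is false. The semigroup is therefore $G$, and (A2) follows.

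## Distinguishable particles

Consider first a fixed number $2\le n\le N$ of bosons, injected in distinct modes and detected in distinct modes. Let their internal states be $\chi_1,\dots,\chi_n$, with Gram matrix $S_{ij}=\langle\chi_i|\chi_j\rangle$. Distinguishable particles correspond to $S=1$.

The component of $\varrho$ in the sector $(n)$ is the state of identical bosons, multiplied by
$$p_{(n)}=\Big\|\frac1{n!}\sum_\tau\chi_{\tau(1)}\otimes\dots\otimes\chi_{\tau(n)}\Big\|^2=\frac{\operatorname{perm}S}{n!},$$
where $\tau$ runs over permutations. For fermions the sum carries signs, and $\det S$ replaces $\operatorname{perm}S$. Every other sector has $T^\lambda\le T_1T_2$, so
$$0\le P-p_{(n)}P^{\rm bos}\le T_1T_2 .$$
The mean particle numbers do not depend on $S$. Equation (3) and Lemma 3 therefore give
$$\frac{C}{C^{\rm dist}}=\left\{\begin{matrix}\operatorname{perm}S&\text{(bosons)}\\ \det S&\text{(fermions)}\end{matrix}\right\}+O\Big(L^{3/2-\kappa(1,1)}e^{-[\gamma(1,1)-\gamma_1]L}\Big). \tag{12}$$

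Identical bosons give $n!$, and $n=2$ recovers the factor 2 of [7]. The limit is the same for every wire satisfying (A1) and (A2). The permanent is known to govern the bunching of all particles into *one* output mode [10]. In eq. (12) it governs every coincidence between distinct output modes.

Because (3) is uniform in $n$, it also shows how this enhancement ends. Inject $n/N$ bosons in each mode and take $\Pi=1$. If the bosons are all identical, then
$$\ln\overline{P^{\rm bos}}=-\gamma_1L+O(\ln nL).$$

If particles from different modes are distinguishable, $\varrho$ is the uniform mixture of the $n!/[(n/N)!]^N$ orderings of the input. The weight $(n/N,\dots,n/N)$ occurs in every representation $\lambda$ of $U(N)$, with multiplicity between 1 and $d_\lambda$. Hence
$$p_\lambda=(2n)^{O(1)}f_\lambda N^{-n}.$$

If $k(\lambda)=k$, the rows beyond the $k$-th are shorter than $N$. This gives $f_\lambda\le(2n)^{O(1)}k^n$, and monotonicity of $F$ gives $\gamma(\lambda)\ge\gamma_k$. Conversely, counting dimensions in $(\mathbb C^k)^{\otimes n}$ yields a diagram with at most $k$ rows and $f_\lambda\ge(2n)^{-O(1)}k^n$. For that diagram $\gamma(\lambda)\le\gamma_k$. There are at most $(n+1)^N$ diagrams, so (3) gives
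$$\ln\frac{\overline{P^{\rm bos}}}{\overline{P^{\rm dist}}}=\min_{1\le k\le N}\Big[n\ln\frac Nk+(\gamma_k-\gamma_1)L\Big]+O(\ln nL). \tag{13}$$

The branch $k=1$ is the full combinatorial enhancement. At larger $n/L$, the transmission of distinguishable particles is dominated by rarer samples with several open channels. The enhancement finally saturates at the exponential order $e^{(\gamma_N-\gamma_1)L}$.

For DMPK wires, eq. (5) shows that the minimiser jumps from $k$ to $k+1$ at
$$n=\frac{(1+\beta k)^2}{2\ln(1+1/k)}\,\frac L\xi,\qquad k=1,\dots,N-1.$$
These values increase with $k$, so all $N-1$ first-order transitions occur. For $\beta=1$, the first is at $n=2L/(\xi\ln2)$.

## Conclusion

Equation (3) reduces averaged many-particle transmission through a localised wire to the Young diagrams present in both the source and the detector. The power laws and the limit (12) are universal, while the decay rates depend on the medium through the single function $F$. We have not determined the constant amplitudes in (3), nor computed $F$ for the Anderson model, and our constants depend on $N$. Absorption, spin-orbit scattering and a limit of many modes taken jointly with $n$ and $L$ remain to be treated.
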